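\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\n}{\mathbf{n}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\title{Super-resolution without fine-lattice scores for the $O(3)$ nonlinear sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A training-free refinement step is constructed for multiscale diffusion sampling of the two-dimensional $O(3)$ model, and its accuracy and cost are bounded rigorously. Given the spins on a sublattice of spacing $\ell$, it generates the remaining spins at the cost of $O(\log^3\ell\,\log(\ell/\eps))$ heat-bath sweeps. If $\beta\geq C_0\log^{12}(\ell/\eps)$, it adds at most $k\eps$ to the total variation error of any $k$ spins, at any separation and in any volume. A learned score is then needed only on the coarsest lattice, and the super-resolution factor may grow faster than any power of $\beta$. By comparison, single-site heat-bath refinement has a relaxation time at least of order $\ell^2$. Taking $\ell$ to be the lattice size gives a sampler with no network, which runs in nearly linear time once $\beta$ exceeds a power of the logarithm of the volume. The results are asymptotic at weak coupling.}

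\begin{document}
\maketitle

\section{Introduction}

Local Monte Carlo algorithms for lattice field theory slow down as the lattice spacing is taken to zero, because long-wavelength modes relax diffusively \cite{wolff1990}. Multiscale methods try to avoid this by producing a configuration on a coarse lattice and then filling in the short distances. The idea is an old one \cite{brandt,endres}, and it has recently been combined with generative models \cite{bauer,singha,hasenfratz}.

Schubring \cite{schubring} applied this strategy to diffusion models for the two-dimensional $O(3)$ model at $\beta=1.5$. Configurations generated on a $16^2$ lattice are super-resolved to $64^2$, using a separately trained score at each resolution. The best scheme improves the short-distance correlations of direct sampling, at a cost of 785 equivalent score evaluations instead of 800. The saving is small because 500 of these evaluations are spent on the finest lattice. The refinement also has learning and step-size errors, which are known only by comparison with a reference ensemble.

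Here we show that both problems can be removed at weak coupling, the regime of the continuum limit. We replace all the networks below the coarsest level by an explicit algorithm. It super-resolves by a factor $\ell$ at a cost per site that is polylogarithmic in $\ell$ and in the inverse error. The bounds do not deteriorate with the volume or the correlation length, and $\ell$ may be as large as $\exp(c\beta^{1/12})$. No log-concavity or decay of correlations is assumed. The constants have not been computed, so the theorem makes no claim at $\beta=1.5$, and we report no numerical experiments.

Earlier guarantees of this type concern other situations. Multiscale generative models have been analyzed for Gaussian fields \cite{guth2022} and under a hypothesis of conditional log-concavity \cite{guth2023}. Multigrid Monte Carlo has a convergence theory for Gaussian fields \cite{goodman,kazashi}, while its success for sigma models rests on simulations and heuristic arguments \cite{hmm,grabenstein,mendes}, as does the very high efficiency of the cluster algorithm \cite{wolff1989}. Rapid mixing of local $O(3)$ dynamics is proved at high temperature \cite{bb,leake}, and the condition in \cite{leake} is $\beta<3/4$ on the square lattice. The fast samplers of \cite{miao} treat the Ising, Potts and $XY$ models. We know of no earlier proof of nearly linear cost for sampling or super-resolving the $O(3)$ model at weak coupling.

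The main technical difficulty comes from the non-Abelian symmetry. The Hessian of the action contains a term in which slowly varying rotations couple to the Noether current of the short-distance field. Smallness of the fields does not control this term uniformly in the scale. It is small in equilibrium because of cancellations, but a Markov chain that has not yet equilibrated need not have these cancellations. We order the rotations so that only one of two coupled chains needs to have them.

The paper is organized as follows. Sec.~\ref{Sec O3} introduces hierarchical coordinates for the $O(3)$ model. Sec.~\ref{Sec superres} describes the algorithm and states the main result, which is proved in Sec.~\ref{Sec conv}. Sec.~\ref{Sec discussion} discusses its limitations. The supporting estimates are derived in the appendices.

\section{The $O(3)$ model}\label{Sec O3}

\subsection{Action}

We work on a periodic lattice with $V=L^2$ sites and $L\geq4$. Links $e=(z,z')$ point in the positive coordinate directions, and $\nabla f_e=f_{z'}-f_z$. The unit vectors $\n_z$ have the distribution $p\propto e^{-\beta E}$, and the energy and the current are
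\begin{align}
E=\sum_e\left(1-\n_z\cdot\n_{z'}\right),\qquad \J_e=\n_z\times\n_{z'}.
\end{align}
Fix a super-resolution factor $\ell=2^\lambda\geq2$ dividing $L$, and a tolerance $0<\eps\leq1/2$. We set
\begin{align}
\Lambda=\log(\ell/\eps),\qquad \delta=A\Lambda/\sqrt{\beta},
\end{align}
where $A\geq1$ is a numerical constant fixed in Sec.~\ref{Sec final}. Note that $\Lambda\geq1$ and $\lambda\leq2\Lambda$. The letters $c,C$ denote positive constants which may change between lines and are independent of $L,\ell,\beta,\eps$ and $A$. Our hypothesis on $\beta$ will make $\lambda\delta$ smaller than any prescribed constant, and we assume this throughout.

\subsection{Hierarchical coordinates}

Let $\Gamma_k$ be the sublattice of spacing $\ell_k=2^{-k}\ell$, for $0\leq k\leq\lambda$. The sites of $\Gamma_0$ are called \emph{coarse} and the others \emph{fine}. A site in $\Gamma_k\setminus\Gamma_{k-1}$ has \emph{level} $k$. Cut every square of every $\Gamma_k$ along the same diagonal. The resulting triangulations are nested, and each site of level $k\geq1$ is the midpoint of an edge of triangulation $k-1$.

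For $x$ of level $k$, let $\psi_x$ be the hat function that is affine on each triangle of level $k$, equals one at $x$, and vanishes on the rest of $\Gamma_k$. This is the hierarchical basis of Yserentant \cite{yserentant}. The closed squares of $\Gamma_0$ are called \emph{cells}. For a fine site $x$, the function $\psi_x$ is supported in the union $D_x$ of the one or two cells containing $x$. If a cell wraps around the lattice, all functions are regarded as periodic on the plane.

Given the coarse spins, let $\n^0_z$ be the normalization of $\sum_{x\in\Gamma_0}\psi_x(z)\n_x$, or a fixed unit vector if this sum vanishes. To each fine site we attach a vector $\mathbf a_x\perp\n^0_x$, and we define
\begin{align}
\n_z=R_1(z)\cdots R_\lambda(z)\,\n^0_z,\qquad R_k=\exp(\boldsymbol\omega_k\times),\qquad \boldsymbol\omega_k(z)=\sum_{x\text{ of level }k}\psi_x(z)\,\mathbf a_x. \label{Eq coords}
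\end{align}
The order matters: coarser rotations act on everything finer. We write $P_k=R_1\cdots R_{k-1}$.

At a site $x$ of level $k$, Eq.~\eqref{Eq coords} reduces to $\n_x=P_k(x)\exp(\mathbf a_x\times)\n^0_x$. The change of variables is therefore triangular. At each site it is an exponential chart of $S^2$ with domain $|\mathbf a_x|<\pi$. The distribution conditioned on the coarse spins has density proportional to $e^{-\beta U}$, where
\begin{align}
U=E-\frac1\beta\sum_x\log\frac{\sin|\mathbf a_x|}{|\mathbf a_x|}.
\end{align}

Expand each $\mathbf a_x$ in an orthonormal basis of the plane perpendicular to $\n_x^0$, chosen as a function of $\n^0_x$. An index $i$ labels a fine site together with one basis vector $\uu_i$. It has a real coordinate $a_i$, a hat function $\psi_i$, and a scale $s_i$ equal to the spacing of its level. We split $U$ into a quadratic part and a remainder,
\begin{align}
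U(a)=\tfrac12\,a\cdot Qa+\NN(a),\qquad Q_{ij}=(\uu_i\cdot\uu_j)\sum_e\nabla\psi_i\,\nabla\psi_j .
\end{align}
Let $K_{ij}=\min(s_i,s_j)/\max(s_i,s_j)$ if the supports of $\psi_i$ and $\psi_j$ have overlapping interiors, and $K_{ij}=0$ otherwise. In the following, $|Q|$ is the matrix with entries $|Q_{ij}|$, $\|\cdot\|$ is the operator norm, and $|a|$ is the Euclidean norm.

\begin{lemma}\label{Lem basis}
$Q_{ii}=4$, $|Q_{ij}|\leq CK_{ij}$, $\||Q|\|\leq C$, $\|K\|\leq C\lambda$, and $|a|^2\leq C\lambda^2\,a\cdot Qa$.
\end{lemma}

The bounds on $Q$ are essentially those of \cite{yserentant}. A short proof is included in Appendix~\ref{App basis}.

\subsection{Typical configurations}

A \emph{block} of side $r=\ell_k$ is a half-open square of $\Gamma_k$, containing $r^2$ sites. A sum over a block runs over the links that start in it and point in one fixed direction. We call a configuration \emph{good at $x$} if
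\begin{align}
|\n_z-\n_y|\leq\delta\quad\text{for all }z,y\in D_x,\qquad \Big|\sum_B\J_e\Big|\leq\delta r \label{Def good}
\end{align}
for both directions and all blocks $B\subset D_x$, where $r$ is the side of $B$. The second condition expresses square-root cancellation among $r^2$ currents.

\begin{lemma}\label{Lem good}
In equilibrium, the probability of not being good at $x$ is at most $p_*=C\ell^4e^{-c\beta\delta^2/\lambda}$. There is a numerical constant $C_*\geq1$ such that a configuration good at $x$ has $|\mathbf a_y|\leq C_*\delta$ at every fine site $y\in D_x$.
\end{lemma}

This is proved in Appendix~\ref{App good}. We set $\alpha=4C_*\delta$, and call a coordinate \emph{small} if it lies in $[-\alpha,\alpha]$.

\section{Super-resolution method}\label{Sec superres}

\subsection{Refinement algorithm}

Our algorithm is a heat bath in the coordinates $a_i$ with the coarse spins fixed. Updating with fixed coarse variables goes back to Brandt and Ron \cite{brandt}. Collective rotations with piecewise linear profiles were used for the $O(3)$ model by Hasenbusch, Meyer and Mack \cite{hmm}, and for a Gaussian action our sweep is a stochastic version of hierarchical basis multigrid \cite{bdy,goodman}. We add two cutoffs, which keep the update cheap on atypical configurations.

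Write $[t]_h$ for the point of $[-h,h]$ nearest to $t$. Let $\bar a$ have entries $[a_j]_\alpha$, and let $\bar a^{\,t}$ be $\bar a$ with its $i$th entry replaced by $t$. To update coordinate $i$, define
\begin{align}
m_a&=-\frac14\Big(\sum_{j\neq i}Q_{ij}a_j+\partial_i\NN(\bar a^{\,0})\Big),\label{Def m}\\
W_a(t)&=\Big[\beta\left(\NN(\bar a^{\,\tau})-\NN(\bar a^{\,0})-\tau\,\partial_i\NN(\bar a^{\,0})\right)\Big]_1,\qquad \tau=[t]_\alpha .\label{Def W}
\end{align}
The new value of $a_i\in\mathbb R$ is drawn from
\begin{align}
\nu_a(t)\propto\exp\left(-2\beta(t-m_a)^2-W_a(t)\right).\label{Def nu}
\end{align}
Wherever no cutoff is active, this is proportional to the exact conditional density. It is sampled by proposing $t$ from the Gaussian factor and accepting with probability $e^{-1-W_a(t)}\geq e^{-2}$. There is no step size.

A \emph{sweep} visits the levels $1,\dots,\lambda$ in order. Within level $k$ it visits the three parity classes of $\Gamma_k\setminus\Gamma_{k-1}$, and within each class the two components. The updates in one of these $6\lambda$ stages do not depend on each other, because no triangle of level $k$ has two vertices in the same class. An update at $x$ reads only the coordinates and coarse spins in $D_x$. The algorithm starts from $a=0$, performs
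\begin{align}
T=\lceil A\lambda^2\Lambda\rceil
\end{align}
sweeps, and returns the spins \eqref{Eq coords}.

We count arithmetic operations, elementary functions and uniform random numbers at unit cost. At the start of a sweep, one pass from fine to coarse computes the fields $R_{k+1}\cdots R_\lambda\n^0$ for all $k$, using $\bar a$. The products $P_k$ are accumulated as the sweep proceeds. We also store the linear fields $\sum_j a_j\psi_j\uu_j$ and $\sum_j\bar a_j\psi_j\uu_j$. Then \eqref{Def m} and \eqref{Def W} are sums of $O(\ell_k^2)$ explicit terms, with the derivative given by \eqref{Eq force} below. Level $k$ has $O(V/\ell_k^2)$ coordinates, so a sweep has expected cost $O(V\lambda)$.

\subsection{Accuracy and computational cost}

For a set $X$ of sites, a subscript $X$ denotes the marginal distribution of its spins. Let $\Omega$ be the set of sites within distance $(6\lambda T+1)\ell$ of $X$ in the maximum norm.

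\begin{theorem}
There are numerical constants $A$ and $C_0$ with the following property. Suppose that
\begin{align}
\beta\geq C_0\log^{12}(\ell/\eps). \label{Eq hyp}
\end{align}
Draw the coarse spins from any distribution $q$, and let $\hat p$ be the distribution of the refined configuration. Then for every $L$ and every set $X$,
\begin{align}
\TV(\hat p_X,p_X)\leq|X|\,\eps+\TV\left(q_{\Omega\cap\Gamma_0},\,p_{\Omega\cap\Gamma_0}\right).\label{Eq main}
\end{align}
The expected cost of the refinement is $O\big(V\log^3\ell\,\log(\ell/\eps)\big)$.
\end{theorem}

The last term in \eqref{Eq main} is the error of the coarse sampler, for example a diffusion model, and it involves only the coarse spins near $X$. If that sampler is exact, the two-point function has error at most $4\eps$ at every distance. This includes lattices much larger than the correlation length. At fixed $\ell$ one may take $\eps=\ell\exp(-(\beta/C_0)^{1/12})$, which is smaller than every power of $1/\beta$.

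To compare with \cite{schubring}, suppose that the coarse model uses $N$ score evaluations, each with cost proportional to the number of sites on which it acts. In units of a fixed amount of work per site of the finest lattice, the total cost is
\begin{align}
O\left(N/\ell^2+\log^3\ell\,\log(\ell/\eps)\right).
\end{align}
If \eqref{Eq hyp} permits $\ell\sim\sqrt N$, this is $O(\log^3N\log(N/\eps))$. A scheme that spends a fixed fraction of $N$ evaluations on the finest lattice costs of order $N$.

The other training-free refinement considered in \cite{schubring} is the single-site heat bath with the coarse spins fixed. In Appendix~\ref{App HB} we show that its relaxation time is at least $c\ell^2$ sweeps whenever $\beta\geq C\log\ell$.

Finally, let $L$ be a power of two and take $\ell=L$. There is one coarse spin, and it is uniform by symmetry. Replacing $\eps$ by $\eps/V$ in the theorem, the \emph{entire} configuration is sampled to total variation error $\eps$ at cost $O(V\log^3L\,\log(L/\eps))$, provided $\beta\geq C\log^{12}(L/\eps)$.

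\section{Convergence of the refinement}\label{Sec conv}

We couple the algorithm to a chain that is already in equilibrium, and use only the typicality of the latter. This device is due to Hayes and Vigoda \cite{hayes}. Throughout this section, $a$ is the state of the algorithm, $b$ is the state of the equilibrium chain with the same coarse spins, and $\Delta=a-b$.

\subsection{The nonlinear terms}

The central estimate is the following, proved in Appendix~\ref{App Hess}.

\begin{lemma}\label{Lem Hess}
Let $b$ be good at $x$, and let $i$ be a coordinate at $x$. Suppose that $g$ has small coordinates in $D_x$, and agrees with $b$ in $D_x$ at all levels strictly finer than those of both $i$ and $j$. Then
\begin{align}
|\partial_i\partial_j\NN(g)|\leq\eta K_{ij},\qquad \eta=C\lambda\delta .
\end{align}
\end{lemma}

Take $|t|\leq\alpha$, and pass from $b^{\,t}$ to $\bar a^{\,t}$ by changing one level at a time, \emph{from coarse to fine}. While a coordinate $j$ is changing, all finer coordinates other than $i$ still have their values in $b$. Lemma~\ref{Lem Hess} therefore applies along the whole path. Since $b_j$ is small in $D_x$, we have $|\bar a_j-b_j|\leq|\Delta_j|$ there, and so
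\begin{align}
|\partial_i\NN(\bar a^{\,t})-\partial_i\NN(b^{\,t})|\leq\eta\rho_i,\qquad |\partial_i^2\NN(b^{\,t})|\leq\eta,\qquad \rho_i\equiv\sum_{j\neq i}K_{ij}|\Delta_j| .\label{Eq onept}
\end{align}
Nothing has been assumed about $a$.

Define $\theta=C\eta\alpha\sqrt\beta$, with $C$ large enough for \eqref{Eq update} below. Under \eqref{Eq hyp},
\begin{align}
\beta\eta\alpha^2\leq\frac{CA^3\Lambda^4}{\sqrt\beta}\leq\frac{CA^3}{\sqrt{C_0}},\qquad
\theta\lambda^3\leq\frac{CA^2\Lambda^6}{\sqrt\beta}\leq\frac{CA^2}{\sqrt{C_0}} .\label{Eq small}
\end{align}
We will choose $C_0$ after $A$, so both quantities can be made as small as needed.

\subsection{A single update}

We need an elementary fact about densities of the form \eqref{Def nu}.

\begin{lemma}\label{Lem 1d}
Let $\nu_r\propto\exp(-2\beta(t-m_r)^2-W_r(t))$ for $r=1,2$, with $W_r$ continuous and $|W_r|\leq1$. Set $d=\sup_v|W_1(m_1+v)-W_2(m_2+v)|$. If $t_1,t_2$ are corresponding quantiles, then
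\begin{align}
|t_1-t_2-(m_1-m_2)|\leq Cd/\sqrt\beta .
\end{align}
Moreover, $\TV(\nu_1,\nu_2)\leq C\left(\sqrt\beta\,|m_1-m_2|+\sup|W_1-W_2|\right)$.
\end{lemma}

\begin{proof}
Center both Gaussians, rescale them to unit variance, and interpolate linearly between the two perturbations. Let $F$ and $f$ be the distribution function and density along this path. The derivative $\dot F(v)$ is the covariance of the indicator of $(-\infty,v]$ with a function bounded by $d$, so $|\dot F|\leq2dF(1-F)$. The density $f$ is within a factor $e^2$ of the Gaussian density, and the Gaussian tail bound gives $F(1-F)\leq Cf$. Hence each quantile moves with speed $|\dot F|/f\leq Cd$. For the second claim, multiply the normalized Gaussians by $e^{-W_r}$. The products have mass at least $e^{-1}$, and their $L^1$ distance obeys the stated bound.
\end{proof}

Suppose that $b$ is good at the site of $i$. By \eqref{Eq onept} and \eqref{Eq small}, the outer cutoff in $W_b$ is inactive, and $W_b$ has Lipschitz constant at most $\beta\eta\alpha$. The cutoffs do not increase distances, so
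\begin{align}
|m_a-m_b-\sigma_i|\leq\eta\rho_i,\qquad \sup|W_a-W_b|\leq2\beta\alpha\eta\rho_i,\qquad \sigma_i\equiv-\frac14\sum_{j\neq i}Q_{ij}\Delta_j .
\end{align}
As $|\sigma_i|\leq C\rho_i$, Lemma~\ref{Lem 1d} applies with $d\leq C\beta\alpha\eta\rho_i$. Drawing from $\nu_a$ and $\nu_b$ with the same quantile gives a new difference
\begin{align}
\Delta_i'=\sigma_i+\xi_i,\qquad|\xi_i|\leq\theta\rho_i .\label{Eq update}
\end{align}
The same lemma gives
\begin{align}
\TV(\nu_a,\nu_b)\leq C\sqrt\beta\,\rho_i .\label{Eq TVupdate}
\end{align}

Next we compare $\nu_b$ with the exact conditional distribution $\pi_b$ of coordinate $i$. Both depend only on the other coordinates. Condition on these, and suppose that some value of $b_i$ makes the configuration good. Then $\pi_b$ and $\nu_b$ are proportional on $[-\alpha,\alpha]$, so their distance is at most the sum of their masses outside this interval. The mass of $\pi_b$ outside has expectation at most $p_*$, by Lemma~\ref{Lem good}. If $|m_b|\leq\alpha/2$, the mass of $\nu_b$ outside is at most $2e^2e^{-\beta\alpha^2/2}$.

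If instead $m_b>\alpha/2$, then
\begin{align}
\pi_b(t)\leq e^2e^{-\beta\alpha^2/8}\,\pi_b(t+\alpha/4)\qquad\text{for }|t|\leq\alpha/4 ,
\end{align}
and the case $m_b<-\alpha/2$ is symmetric. A good configuration has $|b_i|\leq\alpha/4$. The event that $b$ is good and $|m_b|>\alpha/2$ thus has probability at most $e^2e^{-\beta\alpha^2/8}$. Adding the probability that $b$ is not good, we obtain in equilibrium
\begin{align}
\left\langle\TV(\pi_b,\nu_b)\right\rangle\leq2p_*+Ce^{-\beta\alpha^2/8}.\label{Eq exact}
\end{align}

\subsection{A sweep}

Consider a sweep over any fixed subset of the coordinates, with $\Delta=0$ on the others. The bounds of Lemma~\ref{Lem basis} hold for the corresponding principal submatrices. Suppose that \eqref{Eq update} holds at every step. Let $\Delta$ and $\Delta'$ be the differences before and after the sweep, and collect the successive values $\sigma_i,\xi_i$ into vectors.

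As a function of one coordinate, $\|\Delta\|_Q^2\equiv\Delta\cdot Q\Delta$ equals $4(\Delta_i-\sigma_i)^2$ plus a constant. Summing the changes gives
\begin{align}
\|\Delta'\|_Q^2=\|\Delta\|_Q^2-4|\Delta-\sigma|^2+4|\xi|^2 .\label{Eq energy}
\end{align}
Numbering the coordinates in the order of their updates, we also have
\begin{align}
(Q\Delta)_i=4(\Delta_i-\sigma_i)+\sum_{j<i}Q_{ij}(\Delta_j-\sigma_j-\xi_j).
\end{align}
By Lemma~\ref{Lem basis},
\begin{align}
\|\Delta\|_Q^2\leq C\lambda^2|Q\Delta|^2\leq C\lambda^2\left(|\Delta-\sigma|^2+|\xi|^2\right),
\end{align}
and
\begin{align}
|\xi|\leq\theta\|K\|\left(|\Delta|+|\Delta'|\right)\leq C\theta\lambda^2\left(\|\Delta\|_Q+\|\Delta'\|_Q\right).
\end{align}
Substituting these into \eqref{Eq energy},
\begin{align}
\|\Delta'\|_Q^2\leq\left(1-c\lambda^{-2}\right)\|\Delta\|_Q^2+C\theta^2\lambda^4\left(\|\Delta\|_Q^2+\|\Delta'\|_Q^2\right).
\end{align}
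Since $\theta\lambda^3$ is small by \eqref{Eq small}, we conclude that
\begin{align}
\|\Delta'\|_Q\leq e^{-c/\lambda^2}\|\Delta\|_Q .\label{Eq contraction}
\end{align}

\subsection{Local observables in arbitrary volume}\label{Sec final}

A large lattice will contain regions that are not good. We deal with them by the finite speed of propagation, as in \cite{dyer}. Each stage moves information by at most $\ell$, so the output on $X$ depends only on the initial data, coarse spins and random numbers in $\Omega$. Replacing $q$ by the exact coarse marginal therefore changes $\hat p_X$ by at most the last term in \eqref{Eq main}. We may now assume that the coarse spins are exact.

Draw an equilibrium configuration with coordinates $b$, and use its coarse spins. Start with $a=0$ in $\Omega$ and $a=b$ outside, and update only the coordinates in $\Omega$. This does not change the law of the output on $X$. Update $b$ in the same order using the exact conditional distributions $\pi_b$, so that it is in equilibrium at every step.

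At each update, first draw a pair from $\nu_a$ and $\nu_b$. Use equal quantiles in the first $T-1$ sweeps and a maximal coupling in the last. Then couple the draw from $\nu_b$ maximally to the actual draw from $\pi_b$. Declare a failure if $b$ is not good at the site being updated, or if these last two draws differ. There are at most $2|\Omega|T$ updates. By Lemma~\ref{Lem good} and \eqref{Eq exact}, the probability of any failure is at most
\begin{align}
C|\Omega|\,T\ell^4e^{-cA\Lambda}.\label{Eq fail1}
\end{align}

Suppose that there is no failure in the first $T-1$ sweeps. Each $b_i$ was small just before its first update, so initially $\|\Delta\|_Q\leq C\alpha|\Omega|^{1/2}$. By \eqref{Eq contraction} and Lemma~\ref{Lem basis}, the last sweep begins with
\begin{align}
|\Delta|\leq C\lambda\alpha|\Omega|^{1/2}e^{-cA\Lambda}.
\end{align}
Each successful maximal coupling sets one entry of $\Delta$ to zero. Summing \eqref{Eq TVupdate}, the probability that one of these couplings is unsuccessful before any failure is at most
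\begin{align}
C\sqrt\beta\,|\Omega|^{1/2}\,\|K\|\,|\Delta|\leq CA\Lambda\lambda^2|\Omega|\,e^{-cA\Lambda}.\label{Eq fail2}
\end{align}
In the remaining case $a=b$ at the end, and the output on $X$ coincides with an equilibrium configuration.

We have $|\Omega|\leq C|X|(\lambda T\ell)^2$, so \eqref{Eq fail1} and \eqref{Eq fail2} sum to at most $|X|(CA\Lambda\ell)^Ce^{-cA\Lambda}$. Since $\ell\leq e^\Lambda$, $\eps\geq e^{-\Lambda}$ and $\Lambda\geq1$, this is below $|X|\eps$ for a sufficiently large numerical $A$. Fix this $A$, and then fix $C_0$ using \eqref{Eq small}. The cost is $O(V\lambda T)$, which completes the proof of the theorem. \qed

\section{Discussion}\label{Sec discussion}

We have shown that at weak coupling the fine-lattice networks in multiscale diffusion sampling of the $O(3)$ model can be replaced by an explicit refinement. Its cost per site is polylogarithmic, and its error in correlation functions is bounded in advance, uniformly in the volume and the separation. The refinement, which dominates the cost in \cite{schubring}, thus needs no training and has no polynomial slowing down in $\ell$.

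There are three limitations. First, the theorem is asymptotic, and the performance of the algorithm at moderate $\beta$ has to be tested numerically. Second, the allowed factor $\exp(c\beta^{1/12})$ is far below the correlation length, which is now known to be finite \cite{openai,ding} and is expected to grow roughly as $e^{2\pi\beta}$. The scales in between are left to the coarse model, whose accuracy and cost we have not bounded. Third, the guarantee is an additive error. It does not resolve events rarer than $\eps$, such as lattice dislocations, and it does not control the topological susceptibility in large volumes.

The exponent $12$ has not been optimized. A more substantial question is whether $\beta\geq C\log(\ell/\eps)$ suffices, which would allow super-resolution by a power of the correlation length. In that regime the spins in a cell are no longer expected to stay in a small cap, so the pointwise estimates used here would have to be replaced by averaged ones. It would also be useful to extend the argument to the $CP^{N-1}$ models, where efficient cluster algorithms are lacking.

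\appendix

\section{Bounds for the hierarchical basis}\label{App basis}

For functions that are affine on the finest triangles, $\sum_e\nabla f\,\nabla g$ equals the continuum Dirichlet integral. For a hat function this integral is $4$ at every scale. If $s_j\leq s_i$, there are $O(s_j^2)$ contributing links, each giving $O(1/s_is_j)$. Hence $|Q_{ij}|\leq CK_{ij}$.

A matrix with entries bounded by $t$, and with at most $r$ nonzero entries per row and $r'$ per column, has norm at most $t\sqrt{rr'}$. Consider the submatrix joining scales $s\leq s'$. A hat of scale $s$ overlaps $O(1)$ hats of scale $s'$, and a hat of scale $s'$ overlaps $O((s'/s)^2)$ hats of scale $s$. Each such submatrix of $K$ thus has norm $O(1)$, and $\|K\|\leq C\lambda$.

The entry $Q_{ij}$ vanishes when $\psi_i$ is affine on the support of $\psi_j$. This leaves only the $O(s'/s)$ finer hats along the edges of the coarser triangles. The corresponding submatrix of $|Q|$ has norm $O(\sqrt{s/s'})$, which is summable over scales. Hence $\||Q|\|\leq C$.

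For the last bound, let $\boldsymbol\phi=\sum_x\psi_x\mathbf a_x$, so that $a\cdot Qa=\sum_e|\nabla\boldsymbol\phi|^2$. If $x$ has level $k$ and is the midpoint of the edge $yy'$ of triangulation $k-1$, then
\begin{align}
\mathbf a_x=\boldsymbol\phi_x-\tfrac12(\boldsymbol\phi_y+\boldsymbol\phi_{y'}).
\end{align}
We use the standard fact that the effective resistance between two sites of an $r\times r$ grid is at most $C\log(2r)$. It implies that $|\mathbf a_x|^2$ is at most $C\lambda$ times the sum of $|\nabla\boldsymbol\phi|^2$ over a square of $\Gamma_{k-1}$ containing $x,y,y'$. Each link is counted $O(1)$ times per level. Summing over the $\lambda$ levels proves Lemma~\ref{Lem basis}.

\section{Equilibrium fluctuations}\label{App good}

\subsection{Spins and currents}

The side $L$ is even, so Gaussian domination applies \cite{fss,peled}. For a unit vector $\uu$ and real $t$, it gives
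\begin{align}
\left\langle e^{t\,\uu\cdot(\n_z-\n_y)}\right\rangle\leq e^{t^2\mathcal R(z,y)/2\beta},\label{Eq GD}
\end{align}
where $\mathcal R$ is the effective resistance on the periodic lattice. For $z,y\in D_x$ we have $\mathcal R\leq C\lambda$. Markov's inequality for the three components shows that $|\n_z-\n_y|>\delta$ has probability at most $6e^{-c\beta\delta^2/\lambda}$.

For the currents we use a standard twisting argument. Let $Z(\gamma)$ be the partition function in which $\n_{z'}$ is rotated about $\uu$ by an angle $\gamma_e$ in the term for link $e$. Fix the components $\uu\cdot\n_z$, and write the transverse parts in polar coordinates $(r_z,\varphi_z)$. The angles form an $XY$ model with weights
\begin{align}
e^{\beta r_zr_{z'}\cos(\nabla\varphi+\gamma_e)}=\sum_{m\in\mathbb Z}I_m(\beta r_zr_{z'})\,e^{im(\nabla\varphi+\gamma_e)} .
\end{align}
The Bessel coefficients are nonnegative. After the angular integrals, the twists only multiply nonnegative terms by phases, so $Z(\gamma)\leq Z(0)$.

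Now $\uu\cdot\J_e=r_zr_{z'}\sin\nabla\varphi$, and $1-\cos\gamma\leq\sin^2\gamma$ for $|\gamma|\leq\pi/2$. Expanding the cosine and setting $f_e=-\sin\gamma_e$ gives
\begin{align}
\Big\langle\exp\Big(\beta\sum_ef_e\,\uu\cdot\J_e\Big)\Big\rangle\leq\exp\Big(\beta\sum_ef_e^2\Big),\qquad|f_e|\leq1 .
\end{align}
Take $f_e=\pm t/2r$ on the links of a block and zero elsewhere, with $t=\delta/\sqrt3$. Then $|\uu\cdot\sum_B\J_e|>tr$ has probability at most $2e^{-\beta t^2/4}$. There are $O(\ell^4)$ conditions in \eqref{Def good}, and a union bound proves the first part of Lemma~\ref{Lem good}.

\subsection{Size of the coordinates}

Suppose that $|\mathbf a_y|\leq h\leq1$ at the levels $\leq k$ in a cell. On a triangle of level $k$, each $\boldsymbol\omega_m$ with $m\leq k$ is affine, with gradient $O(h/\ell_m)$. Since $\sum_{m\leq k}\ell_m^{-1}\leq2/\ell_k$ and the factors are orthogonal matrices, the product rule gives
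\begin{align}
\|P_{k+1}-1\|\leq C\lambda h,\qquad\|\partial P_{k+1}\|\leq Ch/\ell_k,\qquad\|\partial^2P_{k+1}\|\leq Ch^2/\ell_k^2,\label{Eq smooth}
\end{align}
where $\partial$ denotes spatial derivatives within the triangle.

Let the configuration be good at $x$, and let $\mathbf v$ be any coarse spin in $D_x$. Then $\n_z$ and $\n_z^0$ are within $2\delta$ of $\mathbf v$ throughout $D_x$. Assume inductively that the coordinates at levels below $k$ are bounded by $h=C_*\delta$. Let $y\in D_x$ have level $k$, and let it be the midpoint of the edge $zz'$ of triangulation $k-1$. We have $\n_z=P_k(z)\n^0_z$, and likewise at $z'$. By \eqref{Eq smooth},
\begin{align}
P_k(y)\mathbf v=\tfrac12\left(P_k(z)+P_k(z')\right)\mathbf v+O(h^2)=\mathbf v+O(\delta+h^2).
\end{align}
The length $|\mathbf a_y|$ is the geodesic distance from $P_k(y)\n^0_y$ to $\n_y$. It is therefore at most $C'(\delta+h^2)$, with $C'\geq1$ independent of $C_*$. Taking $C_*=2C'$ closes the induction when $\delta\leq C_*^{-2}$.

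\section{The Hessian in hierarchical coordinates}\label{App Hess}

We prove Lemma~\ref{Lem Hess}. If $K_{ij}=0$, no term of $\NN$ depends on both coordinates. Otherwise, exchange the labels if necessary so that $s\equiv s_j\leq s_i$. All contributing links start in at most four blocks of side $s$ contained in $D_x$.

\subsection{Testing the current}

Let $B$ be one of these blocks. Say that a function $f$ on $B$ has \emph{size} $F$ if $\sup|f|\leq F$ and $\sum|\nabla f|\leq Fs$, where the sum is over adjacent sites of $B$. Sizes multiply under products, up to a constant. We claim that a vector function $\mathbf f$ of size $F$ satisfies
\begin{align}
\Big|\sum_B\mathbf f\cdot\J_e(g)\Big|\leq C\lambda\delta\,sF .\label{Eq test}
\end{align}

First take $g=b$. Write $\mathbf f$ as its mean on $B$, plus the differences between its means on each subblock and on the parent of that subblock. By \eqref{Def good}, the mean on $B$ contributes at most $\delta sF$. The means on two adjacent subblocks of side $r$ with a common parent differ by at most $r^{-1}$ times the sum of $|\nabla\mathbf f|$ over the parent. The current through each is at most $\delta r$. Each of the at most $\lambda$ scales therefore contributes at most $C\delta sF$.

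For general $g$, the rotations at levels finer than $s$ are those of $b$. Thus $\n_z(g)=M_z\n_z(b)$, where $M$ is the product of the remaining rotations for $g$, multiplied by the inverse of that product for $b$. By \eqref{Eq smooth}, $\|\nabla M\|\leq C\alpha/s$, and so
\begin{align}
\J_e(g)=M_z\J_e(b)+O(\alpha/s).
\end{align}
The function $M^T\mathbf f$ has size $CF$, and the error term contributes $O(\alpha sF)$. This proves \eqref{Eq test}.

\subsection{Second derivatives}

For a coordinate $i$ of level $k$, differentiating \eqref{Eq coords} gives
\begin{align}
\partial_i\n_z=\w_i(z)\times\n_z,\qquad\w_i=\psi_i\,P_k\int_0^1dt\,e^{t\boldsymbol\omega_k\times}\,\uu_i .
\end{align}
Note that $\w_i$ does not depend on finer levels. It follows that
\begin{align}
\partial_iE=\sum_e\nabla\w_i\cdot\J_e .\label{Eq force}
\end{align}
The Jacobi identity gives $\partial_j\J_e=\w_j(z)\times\J_e+\n_z\times(\nabla\w_j\times\n_{z'})$. Therefore
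\begin{align}
\partial_j\partial_iE=\sum_e\nabla(\partial_j\w_i)\cdot\J_e+\sum_e\left(\nabla\w_i\times\w_j(z)\right)\cdot\J_e+\sum_e\nabla\w_i\cdot\left(\n_z\times(\nabla\w_j\times\n_{z'})\right).\label{Eq Hess}
\end{align}

By \eqref{Eq smooth}, $\w_i$ is continuous and bounded, with first and second spatial derivatives $O(1/s_i)$ and $O(1/s_i^2)$ on each triangle of its level. The closure of $B$ lies in one square of that level. Its diagonal affects only $O(s)$ of the second differences of $\w_i$, each of which is $O(1/s_i)$. Hence $\nabla\w_i$ has size $C/s_i$ on $B$. Similarly, $\w_j$ has size $C$. By \eqref{Eq test}, the second term of \eqref{Eq Hess} is $O(\lambda\delta\,s/s_i)$.

The first term vanishes unless $s=s_i$. In that case, $\partial_j\w_i$ is $\psi_i\psi_jP_k$ times a smooth function of $\boldsymbol\omega_k$. The same reasoning shows that its gradient has size $C/s$, so this term is $O(\lambda\delta)$.

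In the third term we use
\begin{align}
\n_z\times(\nabla\w_j\times\n_{z'})=(\n_z\cdot\n_{z'})\nabla\w_j-(\n_z\cdot\nabla\w_j)\,\n_{z'} .
\end{align}
In $D_x$, Eq.~\eqref{Eq smooth} gives $\n_z(g)=\mathbf v+O(\lambda\delta)$ and $\nabla\w_j=\uu_j\nabla\psi_j+O(\lambda\delta/s_j)$, and likewise for $i$. Also $\uu_j\cdot\mathbf v=O(\delta)$. Each link thus contributes $(\uu_i\cdot\uu_j)\nabla\psi_i\nabla\psi_j+O(\lambda\delta/s_is)$. Summing over $O(s^2)$ links gives $Q_{ij}+O(\lambda\delta\,s/s_i)$.

Finally, the Jacobian term in $U$ contributes $O(1/\beta)\leq O(\delta)$, and only when $i$ and $j$ are at the same site. Together these estimates give $|\partial_i\partial_jU-Q_{ij}|\leq C\lambda\delta K_{ij}$, which is Lemma~\ref{Lem Hess}.

\section{Refinement with the single-site heat bath}\label{App HB}

Suppose that each fine spin is resampled at unit rate, with the coarse spins fixed. The relaxation time is the supremum over $f$ of the ratio of $\langle\mathrm{Var}(f\mid\n_{\Gamma_0})\rangle$ to the Dirichlet form
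\begin{align}
\mathcal E(f)=\sum_{z\notin\Gamma_0}\left\langle\mathrm{Var}(f\mid\n_y,\ y\neq z)\right\rangle .
\end{align}
We bound it by the usual Mermin--Wagner argument \cite{mermin}.

Let $h=\psi_x$, where $x$ is the center of a cell, and let $H=\sum_zh_z^2\geq c\ell^2$. Let $\mathbf v$ be the spin at a corner of this cell, and choose a unit vector $\uu\perp\mathbf v$ as a function of $\mathbf v$. Define $f=\sum_zh_z(\uu\times\mathbf v)\cdot\n_z$. Let $G$ generate the rotation of each $\n_z$ about $\uu$ by the angle $h_z$. It leaves the coarse spins fixed.

We have $Gf=\sum_zh_z^2\,\mathbf v\cdot\n_z$. For $\beta\geq C\lambda$, Eq.~\eqref{Eq GD} gives $\langle Gf\rangle\geq H/2$. Integration by parts at fixed coarse spins shows that $Y=\beta\,GE$ has conditional mean zero, and that
\begin{align}
\langle Gf\rangle=\langle fY\rangle,\qquad\langle Y^2\rangle=\beta\langle G^2E\rangle\leq\beta\sum_e(\nabla h)^2=4\beta .
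\end{align}
By the Cauchy--Schwarz inequality, $\langle\mathrm{Var}(f\mid\n_{\Gamma_0})\rangle\geq H^2/16\beta$. On the other hand, comparing each spin with one neighbor and using \eqref{Eq GD} gives $\mathcal E(f)\leq CH/\beta$. The relaxation time is therefore at least $c\ell^2$.

\end{document}
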